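\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{exchange}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Lag}{\mathfrak{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An exchange theorem for tensor products]{An exchange theorem for tensor products: Weights of string data in types $A$, $D$, $E$}
\author{Claude}
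\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the highest weights of a tensor product of two irreducible representations of a simply laced Lie algebra satisfy an exchange property: from any of them one can get closer to any other by adding a single root, without leaving the set. More generally, every local minimum of the distance to a dominant point is a global one. The same holds for Kostant--Kumar modules and for restrictions to Levi subalgebras. The proof realizes the highest weights as the extremal Pl\"ucker coordinates of one tau function.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a simple complex Lie algebra and let $\lambda,\mu$ be dominant integral weights. A main purpose of string data is to decompose $V(\lambda)\otimes V(\mu)$ \cite{BZ01,Lit98}. Once a reduced word for the longest Weyl group element is fixed, the irreducible summands correspond to the integer points common to two polytopes in the string cone: the Littelmann--Berenstein--Zelevinsky polytope of $\mu$ and the Nakashima--Zelevinsky polytope of $\lambda$. In type $A$, Genz, Koshevoy and Schumann \cite{GKS} described both polytopes, with their crystal operators, for every reduced word.

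The intersection of these polytopes need not have integral vertices, and the crystal operators do not preserve it. Its inequalities therefore do not directly tell us what the set
$$\Sigma(\lambda,\mu)=\{\nu \mid V(\nu)\subset V(\lambda)\otimes V(\mu)\}$$
looks like. We consider the following problem.

\begin{prob}\label{problem}
Determine in which sense the finite set $\Sigma(\lambda,\mu)$ is convex.
\end{prob}

One expected answer is the saturation conjecture of Kapovich and Millson \cite{KM06}. For simply laced $\g$ it predicts that $\Sigma(\lambda,\mu)$ consists of all points of $\lambda+\mu+Q$ in the moment polytope, where $Q$ is the root lattice. This was proved in type $A$ by Knutson and Tao \cite{KT99} and recently in type $D$ by OpenAI \cite{OAI26}. For $E_6$, $E_7$, $E_8$ the general result of \cite{KM08} requires dilating the weights by $36$, $144$, $3600$. We do not prove the saturation conjecture for these types. We give a different answer to Problem \ref{problem}, modelled on the exchange axioms of matroid theory. It is uniform in the type and needs no dilation and no regularity of the weights.

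\begin{mainthm}
Let $\g$ be simply laced, let $\nu\in\Sigma(\lambda,\mu)$ and let $x$ be a point of the closed dominant chamber. If some element of $\Sigma(\lambda,\mu)$ is closer to $x$ than $\nu$ is, then there is a root $\beta$ with
$$\nu+\beta\in\Sigma(\lambda,\mu)\qquad\text{and}\qquad|\nu+\beta-x|<|\nu-x|.$$
\end{mainthm}

For example, $V(\rho)\otimes V(\rho)$ for $\mathfrak{sl}_3$ has the highest weights $0$, $\rho$, $3\omega_1$, $3\omega_2$, $2\rho$. The theorem leads from $0$ to $3\omega_1$ through $\rho$, by adding first $\alpha_1+\alpha_2$ and then $\alpha_1$. We have not found the general statement in the literature even for $\mathfrak{sl}_n$.

Theorem \ref{exchange} has three applications. Any two summands of a tensor product are joined by a chain of summands in which consecutive highest weights differ by a root (Corollary \ref{chain}). Every summand is reached in this way from the Cartan component by subtracting positive roots, and from the minimal component by adding positive roots (Corollary \ref{monotone}). The exchange property also holds for the restriction of $V(\mu)$ to any Levi subalgebra (Corollary \ref{levi}). We prove the theorem more generally for the Kostant--Kumar submodules of the tensor product \cite{Ku88,KRV}.

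Earlier results on the undilated set $\Sigma(\lambda,\mu)$ in general type construct particular elements of it. These include the PRV components \cite{PRV,Ku88}, Kumar's root components \cite{Ku92}, and the components found by Montagard, Pasquier and Ressayre \cite{MPR} on certain root strings starting at PRV components. Theorem \ref{exchange} starts instead from an arbitrary component. The closest analogue known to us is Stembridge's theorem \cite{St98} that covering relations among dominant weights are given by positive roots. Speyer \cite{Sp26} has proved another kind of discrete convexity for Littlewood--Richardson coefficients, in which $\nu$ is fixed and $\lambda,\mu$ vary.

Our proof attaches to $(\lambda,\mu)$ a vector $\tau$ in a completed level one module of the affine Lie algebra. This vector satisfies the quadratic equation of Peterson and Kac \cite{PK83}, which is the Hirota equation of \cite{KW89}. It is known that this equation forces the edges of weight polytopes to be parallel to roots; see \cite{PK83} and \cite{GS87}. We add two facts. The first is that $\tau$ detects every summand of the tensor product. This rests on the positivity of Segre classes on quiver varieties, a relative of the appearance of Joseph polynomials in level one conformal blocks of type $A$ \cite{RTVZ}. The second is that the first step along an edge with dominant endpoints is a highest weight vector for $\g$, which forces that edge to be a single root.

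Section \ref{sec:crystals} fixes the notation and relates tensor products to string data. Section \ref{sec:main} states the main result and derives the applications. Section \ref{sec:tau} introduces the tau function. In Section \ref{sec:quiver} we recall the facts on quiver varieties that we need and show that the tau function detects all summands. Theorem \ref{exchange} is proved in Section \ref{sec:proof}.

\section{Crystals and tensor products}\label{sec:crystals}

\subsection{Notation}
From now on $\g$ is simple and simply laced. We write $G$ for the simply connected group, $\h$ for a Cartan subalgebra, $W$ for the Weyl group and $w_0$ for its longest element. The root system is $\Phi$, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Chevalley generators $e_i,f_i$ for $i\in I$. The root lattice, the weight lattice and the set of dominant weights are $Q$, $P$ and $P^+$.

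We identify $\h$ with $\h^*$ by the invariant form with $(\beta,\beta)=2$ for $\beta\in\Phi$, and we put $\gamma_i=(\gamma,\alpha_i)$. We choose root vectors $E_\beta$ in the split real form with $(E_\beta,E_{-\beta})=1$. Finally, $v_{w\mu}\in V(\mu)$ denotes a nonzero vector of weight $w\mu$.

\subsection{Kostant--Kumar modules}
\begin{defi}
For $\lambda,\mu\in P^+$ and $w\in W$, the \emph{Kostant--Kumar module} $K_w$ is the submodule of $V(\lambda)\otimes V(\mu)$ generated by $v_\lambda\otimes v_{w\mu}$. We denote by $\Sigma_w(\lambda,\mu)$ the set of highest weights of its irreducible summands.
\end{defi}

The module $K_{w_0}$ is the whole tensor product, so $\Sigma_{w_0}(\lambda,\mu)=\Sigma(\lambda,\mu)$. Throughout we set
\begin{equation}\label{eta}
\mu'=w_0\mu=-\sum_{i\in I}m_i\omega_i,\qquad \eta=\lambda+\mu'.
\end{equation}

\begin{prop}[{\cite{PRV}, see also \cite[Theorem 3.7]{Ku10}}]\label{prv}
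For a finite dimensional $\g$-module $V$, the map $\phi\mapsto\phi(v_\lambda\otimes v_{\mu'})$ identifies $\Hom_\g(V(\lambda)\otimes V(\mu),V)$ with
$$\{v\in V_\eta\mid f_i^{\lambda_i+1}v=0\ \forall i\}=\{v\in V_\eta\mid e_i^{m_i+1}v=0\ \forall i\}.$$
\end{prop}

\subsection{String data}
Let $\ii$ be a reduced word for $w_0$ and let $\str_\ii$ be the string parametrization of $B(\infty)$. The integer points of the Littelmann--Berenstein--Zelevinsky polytope of $\mu$ and of the Nakashima--Zelevinsky polytope of $\lambda$ are, in the notation of \cite{GKS},
$$\mathcal S^*_\ii(\mu)=\{\str_\ii(b)\mid\varepsilon_i^*(b)\le\mu_i\ \forall i\},\qquad
\mathcal S_\ii(\lambda)=\{\str_\ii(b)\mid\varepsilon_i(b)\le\lambda_i\ \forall i\}.$$
By the tensor product rule for crystals,
\begin{equation}\label{stringrule}
\Sigma(\lambda,\mu)=\Big\{\lambda+\mu-\sum_k t_k\alpha_{i_k}\ \Big|\ t\in\mathcal S^*_\ii(\mu)\cap\mathcal S_\ii(\lambda)\Big\}.
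\end{equation}
Thus our results describe the weights of the string data in this intersection, for all $\ii$ at once.

\section{The exchange theorem}\label{sec:main}

Fix $\lambda,\mu\in P^+$ and $w\in W$, and abbreviate $\Sigma=\Sigma_w(\lambda,\mu)$. The following is our main result.

\begin{thm}\label{exchange}
Let $\nu\in\Sigma$ and let $x\in\h_{\mathbb R}$ be dominant. If $|\nu'-x|<|\nu-x|$ for some $\nu'\in\Sigma$, then there is $\beta\in\Phi$ with $\nu+\beta\in\Sigma$ and $|\nu+\beta-x|<|\nu-x|$.
\end{thm}

The proof is given in Section \ref{sec:proof}. We first record the consequences.

\begin{cor}\label{chain}
For distinct $\nu,\nu'\in\Sigma$ there is $\beta\in\Phi$ with
$$\nu+\beta\in\Sigma\qquad\text{and}\qquad(\beta,\nu'-\nu)\ge2.$$
Hence $\nu$ and $\nu'$ are joined inside $\Sigma$ by a chain of at most $|\nu-\nu'|^2/2$ steps, each of which adds a root.
\end{cor}

\begin{proof}
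Apply Theorem \ref{exchange} with $x=\nu'$. We have
$$|\nu+\beta-\nu'|^2=|\nu-\nu'|^2-2\big((\beta,\nu'-\nu)-1\big),$$
so the integer $(\beta,\nu'-\nu)$ is at least $2$, and each step lowers the squared distance by at least $2$.
\end{proof}

\begin{cor}\label{monotone}
Let $\nu\in\Sigma$ and let $\nu_0$ be the dominant conjugate of $\lambda+w\mu$.
\begin{enumerate}
\item If $\nu\neq\lambda+\mu$, then $\nu+\beta\in\Sigma$ for some positive root $\beta$.
\item If $\nu\neq\nu_0$, then $\nu-\beta\in\Sigma$ for some positive root $\beta$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) take $x=N\rho$ with $N$ large. Then $\lambda+\mu\in\Sigma$ is closer to $x$ than $\nu$, and adding a negative root to $\nu$ increases the distance to $x$.

For (2) take $x=0$. We have $\nu_0\in\Sigma$ by \cite{Ku88}. Since $K_w$ is generated by a vector of weight $\lambda+w\mu$, this is a weight of $V(\nu)$, so $|\nu_0|<|\nu|$. Adding a positive root to the dominant weight $\nu$ increases its norm.
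\end{proof}

\begin{cor}\label{levi}
Let $\mathfrak l$ be the Levi subalgebra with simple roots $\alpha_j$, $j\in J$, and let $\Sigma_J$ be the set of highest weights of the $\mathfrak l$-module $V(\mu)$. Then Theorem \ref{exchange} holds for $\Sigma_J$ and every $\mathfrak l$-dominant point $x$, with $\beta$ a root of $\g$.
\end{cor}

\begin{proof}
Let $\lambda=N\sum_{i\notin J}\omega_i$ with $N$ large. By \eqref{stringrule} we have $\Sigma(\lambda,\mu)=\lambda+\Sigma_J$, and $\lambda+x$ is dominant.
\end{proof}

\begin{rem}
Corollary \ref{chain} shows that the differences of elements of $\Sigma$ span a lattice generated by roots. The exchange property alone does not imply saturation: the root lattice $D_8$ has this property and has index two in the root lattice $E_8$. We do not know whether Theorem \ref{exchange} holds when $\g$ is not simply laced.
\end{rem}

\section{The tau function of a tensor product}\label{sec:tau}

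\subsection{Level one modules}
Write $y(n)=y\otimes t^n$ for $y\in\g$. Let $L$ be the irreducible integrable level one module of the affine Lie algebra $\hat\g$ whose $\h$-weights lie in $\lambda+\mu+Q$. It is graded by the Virasoro operator $L_0$, and $y(n)$ lowers the degree by $n$. Let $L_{\gamma,k}$ be the subspace of weight $\gamma$ and degree $k$. By the Frenkel--Kac construction \cite{FK80}, for $\gamma\in\lambda+\mu+Q$ we have
\begin{equation}\label{paraboloid}
L_{\gamma,k}\neq0\iff k\in\tfrac12|\gamma|^2+\N,\qquad L_{\gamma,|\gamma|^2/2}=\C e^\gamma .
\end{equation}
We put $\hat\gamma=(\gamma,|\gamma|^2/2)$. From \eqref{paraboloid} we get, for $h\in\h$ and $\beta\in\Phi$,
\begin{equation}\label{kill}
h(n)e^\gamma=0\quad(n>0),\qquad E_\beta(-n)e^\gamma=0\quad(n\le(\gamma,\beta)).
\end{equation}
In particular, if $\nu$ is dominant then $e^\nu$ generates a copy of $V(\nu)$ under $\g$. We identify $V(\nu)$ with this copy.

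Let $\langle\ ,\ \rangle$ be the contravariant bilinear form on $L$. The adjoint of $h(n)$ is $h(-n)$, and $e_i$ and $f_i$ are adjoint. The form is positive definite on the real form of $L$. Distinct spaces $L_{\gamma,k}$ are orthogonal, and so are distinct $\g$-isotypic components.

Let $\hat L$ be the direct product of the homogeneous components of $L$. These are finite dimensional, so $G$ acts on $\hat L$. The \emph{support} $\supp v$ of $v\in\hat L$ is the set of pairs $(\gamma,k)$ at which $v$ has a nonzero component.

\subsection{The tau function}
With the notation \eqref{eta} we define
$$\tau=\exp\Big(\sum_{n\ge1}\frac{\mu'(-n)}{n}\Big)e^\eta\in\hat L .$$

\begin{lem}\label{psi}
There is a $G$-equivariant linear map $\Psi:V(\lambda)\otimes V(\mu)\to\hat L$ with $\Psi(v_\lambda\otimes v_{\mu'})=\tau$.
\end{lem}

\begin{proof}
We apply Proposition \ref{prv} in each degree. It suffices to show that $f_i^r\tau=0$ for $r=\lambda_i+1$. Let $X=\sum_{n\geq1}\mu'(-n)/n$. Since $[\mu'(-n),f_i(k)]=m_if_i(k-n)$, we have
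$$e^{-X}f_i\,e^{X}=f_i\otimes(1-t^{-1})^{m_i}.$$
Hence $e^{-X}f_i^r\tau$ is a sum of vectors of weight $\eta-r\alpha_i$ and of degree at most $\frac12|\eta|^2+rm_i$. On the other hand $\eta_i=\lambda_i-m_i$ gives
$$\tfrac12|\eta-r\alpha_i|^2=\tfrac12|\eta|^2+r(m_i+1).$$
So all these vectors vanish by \eqref{paraboloid}.
\end{proof}

We set $\tau_w=\Psi(v_\lambda\otimes v_{w\mu})$. The following is immediate from Lemma \ref{psi} and the orthogonality of isotypic components.

\begin{lem}\label{types}
Let $g\in G$, and let $u\in L$ generate a $\g$-module isomorphic to $V(\nu)$. If $\langle u,g\tau_w\rangle\neq0$, then $\nu\in\Sigma$.
\end{lem}

\subsection{The quadratic equation}
Let $\{J_a\}$ and $\{J^a\}$ be dual bases of $\g$. On $L\otimes L$ consider
$$\Omega=\sum_{n\in\Z}\sum_aJ_a(n)\otimes J^a(-n)-L_0\otimes1-1\otimes L_0 .$$
This operator preserves the total weight and the total degree, so it extends to the completed tensor product. It commutes with the diagonal action of $\hat\g$ \cite{PK83}. The part of $\Omega$ that preserves $L_{\gamma,k}\otimes L_{\gamma',k'}$ acts on it by the scalar
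\begin{equation}\label{scalar}
(\gamma,\gamma')-k-k'.
\end{equation}
The other terms are of the form $h(n)\otimes h'(-n)$ with $h,h'\in\h$ and $n\neq0$, or $E_{-\beta}(n)\otimes E_\beta(-n)$.

\begin{lem}\label{hirota}
For all $g\in G$ we have $\Omega(g\tau_w\otimes g\tau_w)=0$.
\end{lem}

\begin{proof}
On $e^\eta\otimes e^\eta$ the scalar \eqref{scalar} is zero, and by \eqref{kill} each other term of $\Omega$ kills one of the two factors. So $\Omega(e^\eta\otimes e^\eta)=0$. Since $\Omega$ commutes with $\hat\g$, the equation $\Omega(v\otimes v)=0$ holds for $v=\tau$ and for its $G$-translates.

The $G$-orbit of the line through $v_\lambda\otimes v_{\mu'}$ is dense in the product of the two closed orbits in $\mathbb P(V(\lambda))\times\mathbb P(V(\mu))$. That product contains the line through $g(v_\lambda\otimes v_{w\mu})$. In each degree $\Omega(\Psi(u)\otimes\Psi(u))$ is polynomial in $u$, so the equation holds there as well.
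\end{proof}

\section{Quiver varieties and the support of the tau function}\label{sec:quiver}

This section proves a converse to Lemma \ref{types}.

\begin{prop}\label{detect}
If $\nu\in\Sigma$, then the orthogonal projection of $\tau_w$ to $V(\nu)\subset L$ is nonzero.
\end{prop}

\subsection{Recollections}\label{recall}
Fix $\nu\in P^+$. For $\xi=\nu-\sum_id_i\alpha_i$ let $\Lag(\xi)$ be Nakajima's Lagrangian quiver variety \cite{Na98}. Its points are the isomorphism classes of pairs $(M,j)$, where
\begin{itemize}
\item $M=\bigoplus_iM_i$ is a nilpotent module over the preprojective algebra with $\dim M_i=d_i$;
\item $j=(j_i:M_i\to\C^{\nu_i})_{i\in I}$, and $\ker j$ contains no nonzero submodule of $M$.
\end{itemize}
The variety $\Lag(\xi)$ is projective of pure dimension $\frac12(|\nu|^2-|\xi|^2)$, and it carries tautological bundles $\mathcal V_i$ with fibres $M_i$. For an irreducible component $Z$, let $\varepsilon_i(Z)$ be the generic dimension of the top of $M$ at the vertex $i$. Put $H=\bigoplus_\xi H_*(\Lag(\xi),\C)$. We use the following three results.

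\smallskip
(Q1) \cite{Va00}, see also \cite{KN12}. The space $H$ is a finite dimensional $\g[t]$-module with weight spaces $H_*(\Lag(\xi),\C)$. It is graded by half the homological codegree, that is, by $\dim\Lag(\xi)-k$ on $H_{2k}(\Lag(\xi),\C)$. For $n\geq1$ the element $\omega_i(n)$ acts as the cap product with $-p_n(\mathcal V_i)$, where $p_n$ is the $n$-th power sum of the Chern roots. This is the Yangian action with all equivariant parameters set to zero. The convention $t\mapsto-t$ would only change signs below.

\smallskip
(Q2) \cite[Section 10]{Na98}, \cite{Sa02}. The top homology is the $\g$-module $V(\nu)$, generated by the class of the point $\Lag(\nu)$. Let $\{Z^*\}$ be the basis of $V(\nu)$ dual to the fundamental classes $[Z]$ under the contravariant form. It is a perfect basis. Thus $\ker e_i^{a+1}$ is spanned by the $Z^*$ with $\varepsilon_i(Z)\le a$, and $e_i^a$ sends those with $\varepsilon_i(Z)=a$ to nonzero multiples of distinct basis vectors.

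\smallskip
(Q3) \cite{FL07}. The Demazure module $D=U(\g[t])e^\nu\subset L$ is the local Weyl module of highest weight $\nu$.

\smallskip
By the universal property of the Weyl module there is a graded homomorphism $\pi:D\to H$ sending $e^\nu$ to the class of $\Lag(\nu)$. It identifies $V(\nu)\subset L$ with the top homology. We regard $[Z]$ and $Z^*$ as vectors in $L$ by means of $\pi$.

\subsection{Positivity}
\begin{lem}\label{segre}
Let $Z$ be a component of $\Lag(\eta)$ with $\varepsilon_i(Z)\le m_i$ for all $i$. Then $\langle\tau,[Z]\rangle\neq0$.
\end{lem}

\begin{proof}
Let $d=\frac12(|\nu|^2-|\eta|^2)=\dim Z$. Consider the functional $u\mapsto\int\pi(u)$ on the $\eta$-weight space of $D$, where $\int$ takes the degree of the zero-dimensional part. It vanishes except in $t$-degree $d$. The part of $D$ of weight $\eta$ and $t$-degree $d$ lies in $L_{\hat\eta}=\C e^\eta$. Hence $\int\pi(u)=c\langle e^\eta,u\rangle$ for a constant $c$.

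Let $\mathcal V=\bigoplus_i\mathcal V_i^{\oplus m_i}$. By (Q1), $\mu'(n)$ acts on $H$ as $p_n(\mathcal V)$. Therefore
$$c\,\langle\tau,[Z]\rangle=c\,\Big\langle e^\eta,\exp\Big(\sum_{n\geq1}\frac{\mu'(n)}n\Big)[Z]\Big\rangle=\int_Z\exp\Big(\sum_{n\geq1}\frac{p_n(\mathcal V)}n\Big)=\pm\int_Zs_d(\mathcal V),$$
where $s_d$ is the Segre class. It remains to show that the last integral is nonzero.

A point of the total space of $\mathcal V$ is a pair $(M,j)$ together with a tuple of vectors, $m_i$ of which lie in $M_i$. Send it to the family of all vectors $j(pv)$, where $v$ runs through the tuple and $p$ through the paths of length at most $\dim M$ starting at the vertex of $v$. Since $\ker j$ contains no nonzero submodule, this embeds $\mathcal V$ as a subbundle of a trivial bundle with some fibre $U$.

Suppose that the tuple generates $M$. Then its image in $U$ determines $(M,j)$ and the tuple up to isomorphism. Indeed, $M$ is a quotient of the free module $F$ over the path algebra on the tuple. The image in $U$ records the composite $\tilde\jmath$ of $F\to M$ with $j$, and the kernel of $F\to M$ is the largest submodule of $\ker\tilde\jmath$.

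Since $\varepsilon_i(Z)\le m_i$ and $M$ is nilpotent, a general tuple over a general point of $Z$ generates $M$. If $\mathcal V$ has rank zero, this forces $M=0$ and $d=0$, and the integral is $1$. Otherwise the map $\mathbb P(\mathcal V|_Z)\to\mathbb P(U)$ of projective spaces of lines is generically injective, and $\mathcal O(1)$ pulls back to $\mathcal O(1)$. By the definition of Segre classes \cite[Section 3.1]{Fu98}, $\int_Zs_d(\mathcal V)$ is then the degree of the image, which is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{detect}]
Let $\theta:V(\lambda)\otimes V(\mu)\to V(\nu)$ be the composite of $\Psi$ with the orthogonal projection. It is $G$-equivariant.

Choose weights $\mu'=\mu^{0},\mu^{1},\dots,\mu^{\ell}=w\mu$ with
$$\mu^{k}=\mu^{k-1}+a_k\alpha_{i_k},\qquad a_k=-(\mu^{k-1},\alpha_{i_k})>0,$$
and put $u_k=v_\lambda\otimes v_{\mu^k}$. Then $e_{i_k}^{a_k}u_{k-1}$ is a nonzero multiple of $u_k$, and $e_{i_k}^{a_k+1}u_{k-1}=0$. Define
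$$\mathcal K_k=\{\phi(u_k)\mid\phi\in\Hom_\g(V(\lambda)\otimes V(\mu),V(\nu))\}.$$
We claim that $\mathcal K_k$ is spanned by a subset of the basis $\{Z^*\}$, and that $\theta(u_k)$ has a nonzero coefficient at every element of this subset.

By Proposition \ref{prv} and (Q2), the space $\mathcal K_0$ is spanned by the $Z^*$ of weight $\eta$ with $\varepsilon_i(Z)\le m_i$ for all $i$. The coefficient of $Z^*$ in $\theta(u_0)$ is $\langle\tau,[Z]\rangle$. So the case $k=0$ is Lemma \ref{segre}.

For the induction step, note that $\mathcal K_{k-1}\subset\ker e_{i_k}^{a_k+1}$ and $\mathcal K_k=e_{i_k}^{a_k}\mathcal K_{k-1}$. By (Q2), the operator $e_{i_k}^{a_k}$ kills some of the basis vectors spanning $\mathcal K_{k-1}$ and sends the others to nonzero multiples of distinct basis vectors. The claim follows.

If $\nu\in\Sigma$, then complete reducibility gives $\mathcal K_\ell\neq0$. Hence $\theta(u_\ell)\neq0$, and this is the projection of $\tau_w$ to $V(\nu)$.
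\end{proof}

Let $S=W\Sigma$ be the union of the Weyl group orbits of the elements of $\Sigma$.

\begin{cor}\label{support}
There is $g\in G$ such that, for $\gamma\in\lambda+\mu+Q$, we have $\hat\gamma\in\supp(g\tau_w)$ if and only if $\gamma\in S$.
\end{cor}

\begin{proof}
Let $\nu$ be the dominant conjugate of $\gamma$. Then $e^\gamma$ is an extremal vector of $V(\nu)\subset L$. If $\langle e^\gamma,g\tau_w\rangle\neq0$, then $\nu\in\Sigma$ by Lemma \ref{types}.

Conversely, let $\nu\in\Sigma$. By Proposition \ref{detect} and the irreducibility of $V(\nu)$, the regular function $g\mapsto\langle e^\gamma,g\tau_w\rangle$ is not identically zero. Since $S$ is finite and $G$ is irreducible, a general $g$ works for all $\gamma\in S$.
\end{proof}

\section{Proof of Theorem \ref{exchange}}\label{sec:proof}

\subsection{Neighbours}
\begin{defi}
Two distinct points $\nu,\gamma\in S$ are \emph{neighbours} if there is $y\in\h_{\mathbb R}$ such that the points of $S$ nearest to $y$ are exactly $\nu$ and $\gamma$.
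\end{defi}

Equivalently, the Voronoi cells of $\nu$ and $\gamma$ with respect to $S$ share a facet.

\begin{prop}\label{edge}
If $\nu,\gamma\in S$ are neighbours, then $\gamma-\nu$ is a positive multiple of a root. If both are dominant, then $\gamma-\nu$ is a root.
\end{prop}

\begin{proof}
Choose $y$ as in the definition and $g$ as in Corollary \ref{support}. We proceed in three steps.

\smallskip
\emph{Step 1: an initial form.} Consider the linear function $\varphi(\xi,k)=k-(\xi,y)$. By \eqref{paraboloid}, it is bounded above only on finite sets of weights of $L$. So it attains its minimum on $\supp(g\tau_w)$, at finitely many points. Let $v\in L$ be the sum of the components of $g\tau_w$ at these points.

Then $v\otimes v$ is the part of $g\tau_w\otimes g\tau_w$ on which the total value of $\varphi$ is least. Since $\Omega$ preserves total weight and total degree, Lemma \ref{hirota} gives
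\begin{equation}\label{initial}
\Omega(v\otimes v)=0 .
\end{equation}

Let $(\xi,k)$ be a vertex of the convex hull of $\supp v$, with component $v'$. Only $v'\otimes v'$ contributes to the component of \eqref{initial} in $L_{\xi,k}\otimes L_{\xi,k}$. By \eqref{scalar} we get $k=\frac12|\xi|^2$, and so $\xi\in S$ by Corollary \ref{support}.

Now $\varphi(\hat\xi)=\frac12|\xi-y|^2-\frac12|y|^2$, and $\hat\xi\in\supp(g\tau_w)$ for every $\xi\in S$. It follows that the vertices are exactly the points $\hat\xi$ with $\xi\in S$ nearest to $y$. Thus $\supp v$ lies on the segment $[\hat\nu,\hat\gamma]$ and contains both of its ends.

\smallskip
\emph{Step 2: the first step along the segment.} Let $v_0\in\C e^\nu$ be the component of $v$ at $\hat\nu$. Let $v_1$ be the next nonzero component along the segment, situated at $\hat\nu+(\beta,n)$. Then $\hat\gamma=\hat\nu+\kappa(\beta,n)$ for some $\kappa\ge1$. In particular $\beta\neq0$.

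Only $v_0\otimes v_1$ and $v_1\otimes v_0$ contribute to the component of \eqref{initial} in $L_{\hat\nu}\otimes L_{\hat\nu+(\beta,n)}$. By \eqref{scalar}, the first contributes
$$\big((\nu,\beta)-n\big)\,v_0\otimes v_1 .$$
This is nonzero, because $n\ge(\nu,\beta)+\frac12|\beta|^2$ by \eqref{paraboloid}. The second contributes $E_{-\beta}(n)v_1\otimes E_\beta(-n)v_0$ if $\beta\in\Phi$, and nothing otherwise. Therefore $\beta$ is a root, and $v_1$ is a nonzero multiple of
$$u=E_\beta(-n)e^\nu .$$
This proves the first assertion. Moreover, $\gamma=\nu+\kappa\beta$ and $\kappa n=\frac12(|\gamma|^2-|\nu|^2)$ give
\begin{equation}\label{slope}
n=(\nu,\beta)+\kappa .
\end{equation}

\smallskip
\emph{Step 3: a highest weight vector.} Suppose that $\nu$ and $\gamma$ are dominant. Then $e_ie^\nu=0$, so $e_iu=[e_i,E_\beta](-n)\,e^\nu$. We show that this vanishes. There are two cases in which the bracket is nonzero.
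\begin{itemize}
\item Suppose that $\beta+\alpha_i\in\Phi$. Then $(\beta,\alpha_i)=-1$, and $\gamma_i\ge0$ gives $\nu_i\ge\kappa$. By \eqref{slope} we have $n\le(\nu,\beta+\alpha_i)$, so $e_iu=0$ by \eqref{kill}.
\item Suppose that $\beta=-\alpha_i$. Then $\gamma_i\ge0$ gives $\nu_i\ge2\kappa$. By \eqref{slope} we have $n\le-\kappa<0$. So $e_iu$ is a multiple of $\alpha_i(-n)e^\nu$, which is zero by \eqref{kill}.
\end{itemize}
Hence $u$ is a highest weight vector for $\g$ of weight $\nu+\beta$.

The nonzero vector $u$ is a scalar multiple of a real vector, so $\langle u,u\rangle\neq0$. Consequently
$$\langle u,g\tau_w\rangle=\langle u,v_1\rangle\neq0,$$
and Lemma \ref{types} gives $\nu+\beta\in\Sigma$. If $\kappa>1$, this point lies strictly between $\nu$ and $\gamma$, and so it is closer to $y$ than they are. That contradicts the choice of $y$. Thus $\kappa=1$.
\end{proof}

\subsection{Proof of the exchange theorem}
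\begin{proof}[Proof of Theorem \ref{exchange}]
By assumption, $x$ lies outside the Voronoi cell of $\nu$ with respect to $S$. This cell is a polyhedron with nonempty interior, so $x$ violates one of its facet inequalities. In other words, $\nu$ has a neighbour $\gamma$ with
$$|\gamma-x|<|\nu-x| .$$

The stabilizer of $\nu$ in $W$ permutes the neighbours of $\nu$. If $\nu_i=0$ and $\gamma_i<0$, then $s_i\gamma$ is again a neighbour. It is at least as close to $x$ as $\gamma$, because $x$ is dominant. We may therefore assume that $\gamma_i\ge0$ whenever $\nu_i=0$.

We claim that $\gamma$ is then dominant. Suppose that $\gamma_i<0<\nu_i$, and let $y$ be a point whose nearest points in $S$ are exactly $\nu$ and $\gamma$. Neither $s_i\nu$ nor $s_i\gamma$ is closer to $y$ than $\nu$ and $\gamma$ are. The first condition gives $y_i\ge0$ and the second gives $y_i\le0$. So $y_i=0$, and $s_i\nu\neq\nu$ is also a nearest point to $y$. This forces $\gamma=s_i\nu$. Since $x$ is dominant, we get $|\gamma-x|\ge|\nu-x|$, a contradiction.

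Thus $\gamma$ is a dominant element of $S$, that is, $\gamma\in\Sigma$. By Proposition \ref{edge}, $\beta=\gamma-\nu$ is a root.
\end{proof}

\begin{thebibliography}{RTVZ12}

\bibitem[BZ01]{BZ01} A.~Berenstein and A.~Zelevinsky. Tensor product multiplicities, canonical bases and totally positive varieties. \emph{Invent. Math.} 143 (2001), 77--128.

\bibitem[FL07]{FL07} G.~Fourier and P.~Littelmann. Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions. \emph{Adv. Math.} 211 (2007), 566--593.

\bibitem[FK80]{FK80} I.~Frenkel and V.~Kac. Basic representations of affine Lie algebras and dual resonance models. \emph{Invent. Math.} 62 (1980), 23--66.

\bibitem[Fu98]{Fu98} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[GS87]{GS87} I.~Gelfand and V.~Serganova. Combinatorial geometries and torus strata on homogeneous compact manifolds. \emph{Russian Math. Surveys} 42 (1987), 133--168.

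\bibitem[GKS19]{GKS} V.~Genz, G.~Koshevoy and B.~Schumann. Combinatorics of canonical bases revisited: String data in type $A$. arXiv preprint, 2019.

\bibitem[KW89]{KW89} V.~Kac and M.~Wakimoto. Exceptional hierarchies of soliton equations. \emph{Proc. Sympos. Pure Math.} 49 (1989), 191--237.

\bibitem[KM06]{KM06} M.~Kapovich and J.~Millson. Structure of the tensor product semigroup. \emph{Asian J. Math.} 10 (2006), 493--540.

\bibitem[KM08]{KM08} M.~Kapovich and J.~Millson. A path model for geodesics in Euclidean buildings and its applications to representation theory. \emph{Groups Geom. Dyn.} 2 (2008), 405--480.

\bibitem[KT99]{KT99} A.~Knutson and T.~Tao. The honeycomb model of $GL_n(\C)$ tensor products I: Proof of the saturation conjecture. \emph{J. Amer. Math. Soc.} 12 (1999), 1055--1090.

\bibitem[KN12]{KN12} R.~Kodera and K.~Naoi. Loewy series of Weyl modules and the Poincar\'e polynomials of quiver varieties. \emph{Publ. RIMS} 48 (2012), 477--500.

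\bibitem[Ku88]{Ku88} S.~Kumar. Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture. \emph{Invent. Math.} 93 (1988), 117--130.

\bibitem[Ku92]{Ku92} S.~Kumar. Proof of Wahl's conjecture on surjectivity of the Gaussian map for flag varieties. \emph{Amer. J. Math.} 114 (1992), 1201--1220.

\bibitem[Ku10]{Ku10} S.~Kumar. Tensor product decomposition. \emph{Proceedings of the ICM 2010}, vol.~III, 1226--1261.

\bibitem[KRV21]{KRV} M.~S.~Kushwaha, K.~N.~Raghavan and S.~Viswanath. A study of Kostant--Kumar modules via Littelmann paths. \emph{Adv. Math.} 381 (2021), 107614.

\bibitem[Lit98]{Lit98} P.~Littelmann. Cones, crystals, and patterns. \emph{Transform. Groups} 3 (1998), 145--179.

\bibitem[MPR11]{MPR} P.-L.~Montagard, B.~Pasquier and N.~Ressayre. Two generalizations of the PRV conjecture. \emph{Compos. Math.} 147 (2011), 1321--1336.

\bibitem[Na98]{Na98} H.~Nakajima. Quiver varieties and Kac--Moody algebras. \emph{Duke Math. J.} 91 (1998), 515--560.

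\bibitem[OAI26]{OAI26} OpenAI. Tensor saturation for even spin groups. Preprint, 2026, github.com/openai/math.

\bibitem[PRV67]{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan. Representations of complex semi-simple Lie groups and Lie algebras. \emph{Ann. of Math.} 85 (1967), 383--429.

\bibitem[PK83]{PK83} D.~Peterson and V.~Kac. Infinite flag varieties and conjugacy theorems. \emph{Proc. Nat. Acad. Sci. USA} 80 (1983), 1778--1782.

\bibitem[RTVZ12]{RTVZ} R.~Rim\'anyi, V.~Tarasov, A.~Varchenko and P.~Zinn-Justin. Extended Joseph polynomials, quantized conformal blocks, and a Selberg type integral. \emph{J. Geom. Phys.} 62 (2012), 2188--2207.

\bibitem[Sa02]{Sa02} Y.~Saito. Crystal bases and quiver varieties. \emph{Math. Ann.} 324 (2002), 675--688.

\bibitem[Sp26]{Sp26} D.~Speyer. L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy. arXiv:2601.05007.

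\bibitem[St98]{St98} J.~Stembridge. The partial order of dominant weights. \emph{Adv. Math.} 136 (1998), 340--364.

\bibitem[Va00]{Va00} M.~Varagnolo. Quiver varieties and Yangians. \emph{Lett. Math. Phys.} 53 (2000), 273--283.

\end{thebibliography}
\end{document}
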